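\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\title{\bf Self-similar and fast blow-up of solutions of a parabolic equation involving power reaction and critical gradient absorption}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We consider radially decreasing solutions of $u_t-\Delta u+\mu|\nabla u|^{\frac{2p}{p+1}}-u^p=0$ in dimension $N\geq2$, for all $p>1$ and $\mu>0$. Their blow-up changes in nature at an explicit value $\mu_c$ of the parameter. Nonconstant decreasing self-similar profiles exist if and only if $\mu<\mu_c$, and in this range the solutions which increase in time near the singularity blow up with type I. If $\mu\geq\mu_c$, blow-up is always of type II. If $\mu>\mu_c$ we find its exact rate for the solutions which increase in time near the singularity; the exponent varies with $\mu$. The proofs combine gradient estimates with a planar dynamical system.}

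\tableofcontents

\section{Introduction}
This article deals with the blow-up rate for the \emph{Chipot--Weissler equation}
\begin{equation}\label{eq}
u_t-\Delta u+\mu|\nabla u|^q-u^p=0,\qquad q=\frac{2p}{p+1}.
\end{equation}
We always suppose $N\geq2$, $p>1$, $\mu>0$, and we put $\alpha=\frac2{p-1}$. For this value of $q$ the equation is invariant under $u\mapsto\ell^\alpha u(\ell x,\ell^2t)$, so that its four terms have the same weight at every scale. Two simpler equations compete for the description of a singularity: the \emph{ordinary differential equation} $u_t=u^p$, and the \emph{stationary equation}
\begin{equation}\label{stat}
-\Delta u+\mu|\nabla u|^q-u^p=0.
\end{equation}
Blow-up at time $T$ is of \emph{type I} if $(T-t)^{\frac1{p-1}}\|u(t)\|_\infty$ is bounded, as for the first equation, and of \emph{type II} otherwise.

Equation \eqref{eq} was introduced in \cite{CW}. Type I estimates have been obtained for small $\mu$, and self-similar solutions for $\mu<2$ and $p$ close to $1$ (see Section 2 and the survey \cite{S}). As far as we know, it has remained open for which $(p,\mu)$ such solutions exist, and whether the type I rate survives when $\mu$ is large. We show that both questions are decided by the number
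\begin{equation}\label{muc}
\mu_c=(p+1)\left(\frac{2}{N(p-1)+2}\right)^{\frac1{p+1}}.
\end{equation}

By a \emph{solution} we mean the maximal classical solution of \eqref{eq} in $B_R\times(0,T)$ which equals a constant $k\geq0$ on $\partial B_R$, and whose initial value $u_0\in C^1(\overline B_R)$ is radial and nonincreasing, with $u_0(R)=k$ and $u_0\not\equiv0$. The problem of \cite{CW} is the case $k=0$. The solution \emph{blows up} if $T<\infty$.

If $\mu\geq\mu_c$, equation \eqref{stat} has the singular solution $U_*(x)=L|x|^{-\alpha}$, where $L$ is the largest positive root of
\begin{equation}\label{L}
L^{p-1}-\mu\alpha^qL^{q-1}=\alpha(N-2-\alpha).
\end{equation}
We begin with an a priori estimate, whose constant is universal in that range.

\begin{theorem}\label{t1}
Let $u$ be a solution which blows up.

\noindent 1- There exists $C>0$ such that $u(x,t)\leq C|x|^{-\alpha}$ in $B_R\times[\frac T2,T)$.

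\noindent 2- If $\mu\geq\mu_c$, then $\displaystyle\limsup_{x\to0}\sup_{T/2\leq t<T}|x|^\alpha u(x,t)\leq L$.
\end{theorem}

The second assertion rules out the rate of the ordinary differential equation.

\begin{theorem}\label{t2}
Let $\mu\geq\mu_c$. Every solution which blows up satisfies
\[
\lim_{t\to T}(T-t)^{\frac1{p-1}}\|u(t)\|_\infty=\infty.
\]
\end{theorem}

The exact rate is obtained under the local condition
\begin{equation}\label{M}
u_t\geq0\quad\text{in }B_\rho\times(T-\rho,T)\ \text{ for some }\rho>0.
\end{equation}
For $\mu>\mu_c$ the number $b=q\mu(\alpha L)^{q-1}-2p\alpha$ is positive, and we denote by $\sigma\in(0,1)$ the positive root of
\begin{equation}\label{Pi}
\Pi(\zeta):=\zeta^2+(N-2+b)\zeta-b.
\end{equation}

\begin{theorem}\label{t3}
Let $\mu>\mu_c$, and let $u$ be a solution which blows up and satisfies \eqref{M}. Then, for some $C>0$ and all $t$ close to $T$,
\begin{equation}\label{rate}
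C^{-1}(T-t)^{-\frac{2}{(2-\sigma)(p-1)}}\leq\|u(t)\|_\infty\leq C(T-t)^{-\frac{2}{(2-\sigma)(p-1)}}.
\end{equation}
Furthermore $|x|^\alpha u(x,T)\to L$ as $x\to0$.
\end{theorem}

When $\mu$ runs through $(\mu_c,\infty)$, the exponent in \eqref{rate} takes every value between $\frac1{p-1}$ and $\frac2{p-1}$. The next result shows that the threshold is optimal.

\begin{theorem}\label{t4}
Let $0<\mu<\mu_c$. Every solution which blows up and satisfies \eqref{M} is of type I.
\end{theorem}

We turn to existence. The function $(T-t)^{-\frac1{p-1}}\Psi(|x|/\sqrt{T-t})$ solves \eqref{eq} in $\R^N\times(-\infty,T)$ when
\begin{equation}\label{prof}
\Psi''+\Big(\frac{N-1}r-\frac r2\Big)\Psi'-\frac{\Psi}{p-1}+\Psi^p-\mu|\Psi'|^q=0\ \text{ on }(0,\infty),\qquad\Psi'(0)=0.
\end{equation}

\begin{theorem}\label{t5}
1- If $0<\mu<\mu_c$, problem \eqref{prof} has a positive solution such that $\Psi'<0<\alpha\Psi+r\Psi'$ for $r>0$, and $r^\alpha\Psi(r)$ has a finite positive limit at infinity.

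\noindent 2- If $\mu\geq\mu_c$, every positive nonincreasing solution of \eqref{prof} is constant.
\end{theorem}

Finally, the hypotheses of Theorems \ref{t3} and \ref{t4} can be met for all values of the parameters.

\begin{theorem}\label{t6}
Let $\mu>0$ and $R>0$.

\noindent 1- If $k$ is large, the solution with $u_0\equiv k$ blows up and satisfies \eqref{M}.

\noindent 2- If $k=0$, there exist solutions which blow up and satisfy \eqref{M}.
\end{theorem}

Our strategy is taken from the work of Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron \cite{BGV} on the elliptic equation $-\Delta u=m|\nabla u|^q+e^u$. There, a priori estimates of the solution and of its gradient show that one term is negligible. In the variable $\ln r$ the equation then becomes an exponentially small perturbation of a planar autonomous system, whose equilibria give the singular behaviours. Here the negligible term is the time derivative. We regard each time slice of $u$ as a trajectory of a perturbed planar system, and we read $\mu_c$ and $\sigma$ from the eigenvalues at an equilibrium. The gradient estimates use auxiliary functions of the kind introduced by Friedman and McLeod \cite{FM}.

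We do not treat nonradial solutions or the case $N=1$, and we do not determine the exact rate for $\mu=\mu_c$. The earlier results are recalled in the next section.

\section{The case $\mu=0$ and the known results for $\mu\neq0$}

\noindent 1- If $\mu=0$, the solutions which increase in time in a convex domain are of type I, for every $p>1$ \cite{FM}. If moreover $(N-2)p\leq N+2$, the bounded self-similar profiles are constant \cite{GK}. Positive radial solutions of type II exist for $N\geq11$ and large $p$ \cite{HV}.\smallskip

\noindent 2- Let $\mu>0$ and $1<q<p$. If $0\leq\psi\in C_c^\infty(B_R)$ and $\psi\not\equiv0$, the solution of the homogeneous Dirichlet problem with initial value $A\psi$ blows up when $A$ is large \cite{SW}. For the range $q\geq p$ see \cite{S} and the recent article \cite{STo}.\smallskip

\noindent 3- Type I estimates are known if $q<\frac{2p}{p+1}$, or if $q=\frac{2p}{p+1}$ and $\mu$ is small, under restrictions on $p$ or on the solution \cite{ST,CFQ}. It is also proved in \cite{CFQ} that radially decreasing solutions blow up only at the origin, with the bound $u\leq C_\gamma|x|^{-\gamma}$ for every $\gamma>\alpha$ in the critical case.\smallskip

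\noindent 4- Souplet, Tayachi and Weissler \cite{STW} constructed decreasing solutions of \eqref{prof} for $0<\mu<2$ and $1<p<p_0(\mu,N)$. Since $\mu_c\to2$ as $p\to1$, Theorem \ref{t5} contains this result for $N\geq2$ and explains the value $2$.\smallskip

\noindent 5- The radial solutions of \eqref{stat} are studied in \cite{CW,SZ}, and by phase plane methods in \cite{BGV2}.\smallskip

\noindent 6- Guo and Souplet \cite{GS} discovered that a dissipative gradient term can produce fast blow-up, in a way which depends on its coefficient. They consider one-dimensional equations with a term quadratic in $u_x$, which can be transformed into a dead-core problem. No such transformation is available for \eqref{eq}.\smallskip

\noindent 7- If $\mu<0$, $q=\frac{2p}{p+1}$ and $p>3$, there exists a stable type I profile \cite{TZ}.

\section{A priori estimates}
We use without comment the following standard facts (see \cite{LSU,QS}). Since $1<q<2$, bounded solutions of \eqref{eq} satisfy local $C^{2+\gamma,1+\gamma/2}$ estimates, and $u(0,t)=\|u(t)\|_\infty\to\infty$ as $t\to T$ if $T<\infty$. The derivatives $u_t$ and $u_{x_i}$ are classical solutions of the linearised equation. By the maximum principle and Hopf's lemma, $u_r<0$ for $0<r\leq R$ and $u_{rr}(0,t)<0$, for all $t>0$.

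\subsection{The associated dynamical system}
We set
\begin{equation}\label{var}
v=\sqrt\alpha\,u^{-\frac1\alpha},\quad g=v_r,\quad\xi=\frac rv,\quad f=\frac{u_t}{u^p}=-vv_t,\quad\lambda(t)=v(0,t),
\end{equation}
so that $|x|^\alpha u=(\sqrt\alpha\,\xi)^\alpha$. With
\[
H(g)=1+p\alpha g^2-\mu(\alpha g^2)^{\frac q2},\qquad h(g)=H(g)-g^2,
\]
equation \eqref{eq} becomes
\begin{equation}\label{veq}
vv_t=v\Delta v-h(g),\qquad\text{equivalently}\qquad\Delta(v^2/2)=H(g)-f.
\end{equation}
In particular $g/\xi=vv_r/r$ extends continuously to $r=0$, with the value $(1-f(0,t))/N$. For fixed $t$ we have
\begin{equation}\label{sys}
\left\{\begin{array}{l}
r\xi_r=\xi(1-\xi g)\\[1mm]
rg_r=\xi\,(h(g)-f)-(N-1)g.
\end{array}\right.
\end{equation}

The function $H$ decreases on $[0,g_m]$ and increases afterwards, where
\[
\alpha g_m^2=\Big(\frac\mu{p+1}\Big)^{p+1},\qquad H(g_m)=1-\alpha g_m^2.
\]
Consequently
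\begin{equation}\label{crit}
\mu\geq\mu_c\iff H(g_m)\leq Ng_m^2.
\end{equation}

If $f=0$, system \eqref{sys} is autonomous in $\ln r$. Its equilibria with $\xi>0$ are the points $(1/\bar g,\bar g)$ such that $H(\bar g)=N\bar g^2$. Put $b=-H'(\bar g)/\bar g$. The Jacobian matrix at such a point is
\[
\begin{pmatrix}-1&-\bar g^{-2}\\(N-1)\bar g^2&-N-1-b\end{pmatrix},
\]
and its eigenvalues are the numbers $\zeta-2$, where $\zeta$ is a root of the polynomial \eqref{Pi}. Suppose that these roots are real and smaller than $1$. Then the distance $d$ from $(\xi,g)$ to the equilibrium, in a suitable Euclidean norm, satisfies along \eqref{sys}
\begin{equation}\label{lyap}
rd_r\leq-d+C|f|\qquad\text{as long as }d\leq d_0,
\end{equation}
for some $d_0>0$.

If $\mu<\mu_c$, then by \eqref{crit} every equilibrium has $\bar g>g_m$ and $b<0$. In this case we put $\hat g=g_m$.

If $\mu\geq\mu_c$, there is exactly one root $g_*$ of $H(g)=Ng^2$ in $(0,g_m]$, and we put $\hat g=g_*$ and $P_*=(1/g_*,g_*)$. One checks that $g_*^2=\alpha L^{1-p}$, so that $P_*$ represents $U_*$, and that $b$ has the value given in the Introduction. If $\mu>\mu_c$, then $g_*<g_m$ and $\Pi(0)=-b<0<N-1=\Pi(1)$. The roots of $\Pi$ are then $\sigma\in(0,1)$ and a negative number. Since $b=q(g_*^{-2}+p\alpha-N)-2p\alpha$ and $g_*$ decreases to $0$ as $\mu\to\infty$, the root $\sigma$ increases from $0$ to $1$ with $\mu$.

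In both cases $H'<0$ and $H>Ng^2$ on $(0,\hat g)$.

For the gradient estimates we introduce
\[
P=\partial_t-\Delta+\frac{h'(g)}v\,\partial_r,\qquad D=1-\xi g,\qquad S=h(g)-\frac{N-1}{\xi^2}.
\]
From \eqref{veq} and its derivative in $r$ we obtain, for $r>0$,
\begin{equation}\label{P}
vPv=gh'-h,\qquad v^2Pg=gS,\qquad v^2P\xi=\xi S+H'(g)D,\qquad v\xi_r=D.
\end{equation}
Hence any $C^2$ function $\cG$ satisfies
\begin{equation}\label{N}
v^2P\big(\cG(\xi)-g\big)=\cN(\xi,g):=-\cG''D^2+H'(g)D\,\cG'+(\xi\cG'-g)S.
\end{equation}

\subsection{Proof of Theorem \ref{t1}}
The theorem follows from \eqref{var} and the next statement, in which $g_1$ may be taken arbitrarily close to $\hat g$.

\begin{proposition}\label{p1}
Let $u$ be a solution, with $T<\infty$ if $k>0$. Let $0<t_1<T$ and $0<g_1<\hat g$. There exist $\epsilon,r_1>0$ such that, for $t_1\leq t<T$,
\begin{equation}\label{ap}
g\geq\epsilon^2\xi\ \text{ and }\ \xi\leq\frac1\epsilon\ \text{ in }B_R,\qquad\xi\leq\frac1{g_1}\ \text{ in }B_{r_1}.
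\end{equation}
If $k=0$, then $\epsilon$ depends on $u$ only through a positive lower bound of $g/\min\{\xi,1\}$ at time $t_1$. In that case $t_1=0$ is allowed, provided such a bound holds, $u_0'(R)<0$ and $u_0\in C^{2+\gamma}_{loc}(B_R)$.
\end{proposition}

\begin{proof}
\emph{Step 1: a family of barriers.} Fix $g_2\in(g_1,\hat g)$. There exists $c_0>0$ such that
\[
H'(g)\leq-c_0g^{q-1},\qquad h(g)\geq c_0+(N-1)g^2\qquad\text{on }[0,g_2].
\]
Let $\eta,\delta\in(0,\frac14)$ with $(1+\delta)g_1\leq g_2$. Put $\psi(z)=(1+\eta)z-\eta z^3$ on $[0,1]$. We extend $\psi$ to a concave nondecreasing $C^2$ function which is constant on $[1+\delta,\infty)$ and satisfies $|\psi''|\leq C/\delta$. Then $\min\{z,1\}\leq\psi\leq\min\{2z,1+\delta\}$.

For $0<\beta\leq g_1$ we take $\cG(\xi)=\beta\psi(z)$ with $z=\beta\xi$, and we evaluate $\cN$ at $g=\cG(\xi)$. There $D=1-z\psi(z)$.

If $z\leq1$, then $1-z\leq D\leq1$, $\psi'\geq\frac12$, $\psi-z\psi'=2\eta z^3$, and
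\[
S\geq c_0-(N-1)\xi^{-2}D(1+\xi g)\geq c_0-2(N-1)\beta^2z^{-2}D.
\]
Therefore
\[
\frac\cN\beta\leq(4N+2)\eta\beta^2zD-\frac{c_0}2\beta^qz^{q-1}D-2\eta c_0z^3\leq-\frac{c_0}4\beta^qzD-2\eta c_0z^3,
\]
once $\eta$ is fixed small enough, independently of $\beta$.

If $z\geq1$, then $S\geq c_0$, and $\psi-z\psi'\geq2\eta$ by concavity. The first two terms of $\cN$ vanish for $z\geq1+\delta$. On $[1,1+\delta]$ they are bounded by $C\delta\beta$, because $|D|\leq3\delta$. We fix $\delta$ so small that $\cN\leq-\eta c_0\beta$ for $z\geq1$.

Thus for every $\epsilon\in(0,g_1)$ there is $c_\epsilon>0$ such that
\begin{equation}\label{strict}
\cN(\xi,\cG(\xi))\leq-c_\epsilon\cG(\xi)\qquad\text{for all }\xi>0\text{ and }\beta\in[\epsilon,g_1].
\end{equation}

\emph{Step 2: comparison.} At time $t_1$ we have $g\geq c\min\{\xi,1\}$ for some $c>0$. If $k=0$, then $g\to\infty$ as $r\to R$, locally uniformly in time. If $k>0$, we compare $u$ from below with the global solution of $w_t-\Delta w+\mu|\nabla w|^q=0$ which has the same boundary value and the same value at $t_1$. Hopf's lemma gives $g(R,t)\geq c>0$ on $[t_1,T)$. We can thus fix $\epsilon$ such that $g/(\epsilon\psi(\epsilon\xi))>1$ at $t=t_1$ and at $r=R$.

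Given $\kappa\in(0,1)$, we choose $v_1>0$ and a smooth function $\beta(v)$ with values in $[\epsilon,g_1]$, such that
\[
\beta=\epsilon\ \text{ for }v\geq\lambda(t_1),\qquad\beta=g_1\ \text{ for }v\leq v_1,\qquad|v\beta'|+|v^2\beta''|\leq\kappa\beta.
\]
Put $\Phi(\xi,v)=\beta(v)\psi(\beta(v)\xi)$. The ratio $g/\Phi$ is continuous up to $r=0$, and exceeds $1$ at $t=t_1$ and near $r=R$. Suppose that it takes the value $1$ for the first time at a point $(\bar r,\bar t)$.

We first exclude $\bar r=0$. At time $\bar t$ we would have $g\sim c_1r$ with $c_1>0$, while $f=f(0,\bar t)+O(r^2)$. Integrating the second form of \eqref{veq} gives
\[
\frac g\xi=\frac{1-f(0,\bar t)}N-c_2r^q+o(r^q),\qquad c_2>0.
\]
On the other hand $\Phi/\xi$ is constant up to $O(r^2)$. Since $q<2$, the ratio $g/\Phi$ has no minimum at $r=0$.

Hence $0<\bar r<R$, and $P(\Phi-g)\geq0$ at $(\bar r,\bar t)$. But at this point, by \eqref{P}, \eqref{N} and \eqref{strict},
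\[
v^2P(\Phi-g)=\cN+v\Phi_v(gh'-h)-v^2\Phi_{vv}g^2-2v\Phi_{\xi v}gD\leq(-c_\epsilon+C\kappa)\Phi.
\]
Here we used that $g=\Phi\leq g_2$, and that $|D|\leq1$ wherever $\Phi_{\xi v}\neq0$. For small $\kappa$ this is a contradiction.

\emph{Step 3: conclusion.} We have proved that $g\geq\min\{\beta^2\xi,\beta\}$ with $\beta=\beta(v)\geq\epsilon$. By \eqref{sys}, $\xi_r\leq0$ wherever $\xi\geq1/\epsilon$. Since $\xi(0,t)=0$, we obtain $\xi\leq1/\epsilon$, and then $g\geq\epsilon^2\xi$. As $v$ increases with $r$, the same argument gives $\xi\leq1/g_1$ on the set $\{v\leq v_1\}$. Outside this set $\xi\leq r/v_1$, so we can take $r_1=\min\{R,v_1/g_1\}$.
\end{proof}

\noindent\emph{Remark.} By Theorem \ref{t1}, a solution which blows up extends as a classical solution up to $t=T$ for $0<r<R$. Assume \eqref{M}. Since $u(0,t)\to\infty$, the strong maximum principle gives $u_t>0$ near $(0,T)$, and also at $t=T$ for small $r>0$. Hence, if $\rho$ is small and $t_1$ is close to $T$,
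\begin{equation}\label{bdry}
\begin{array}{c}
f>0\text{ in }Q:=\overline B_\rho\times[t_1,T),\text{ and both $f$ and $v$ lie between}\\
\text{positive constants on the parabolic boundary of }Q.
\end{array}
\end{equation}

\section{Behaviour of solutions near the blow-up time}
\subsection{Stationary and self-similar trajectories}
For $c\geq0$ we consider the equation
\begin{equation}\label{ode}
V\Big(V''+\frac{N-1}rV'\Big)=h(|V'|)-cE,\qquad E:=V(V-rV').
\end{equation}
Then $v=\ell V(r/\ell)$ solves \eqref{veq} if $\ell^2=2c(T-t)$ and $c>0$, or if $\ell$ is constant and $c=0$. We denote by $V_c$ the solution with $V_c(0)=1$ and $V_c'(0)=0$. It depends continuously on $c$, and $NV_c''(0)=1-c$.

We keep the notation $g=V'$ and $\xi=r/V$. These functions solve \eqref{sys} with $f=cE$, and $E=V^2(1-\xi g)$. As long as $g$ and $E$ are positive, $\xi$ increases and $g<1/\xi$, so that the solution can be continued. Differentiating \eqref{ode} we find, where $g>0$,
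\begin{equation}\label{E}
(r^{N-1}\omega E')'=-r^{N-1}\omega\,\frac{gH'(g)}{V^2}\,E,\qquad\omega=\exp\Big(-\frac{cr^2}2-\int_0^r\frac{H'(g)}V\Big).
\end{equation}
In particular the zeros of $E$ are simple. We also have the identity $E'=-r^2(g/\xi)'$. It leads to the following observation on $V_c$:
\begin{equation}\label{obs}
\text{if $c>0$, and $0<g<g_m$ and $E>0$ on $[r_2,\infty)$, then $E'(r_2)<0$.}
\end{equation}
Indeed, otherwise $r^{N-1}\omega E'$ would be eventually larger than a positive constant. Since $1/\omega\geq e^{cr^2/2-Cr}$, the positive function $g/\xi$ would tend to $-\infty$.

\begin{lemma}\label{l1}
Let $0\leq c<1$. Assume that $\mu\geq\mu_c$, or that $\mu<\mu_c$ and $c>1-Ng_m^2$. Then $V_c$ satisfies $E\geq1$ and $g<\hat g$ as long as $g$ remains positive. If $c>0$, then $g$ vanishes at some $r>0$.
\end{lemma}

\begin{proof}
Let $(0,\bar r)$ be the maximal interval on which $0<g<\hat g$ and $E>0$. By \eqref{E}, $E'>0$ there, so $E\geq1$ and $g/\xi$ decreases. We check that $g$ cannot reach $\hat g$. If $\mu\geq\mu_c$, we would have at that point $rg'\leq(N-1)g_*(\xi g_*-1)<0$, which is impossible. In the other case $g^2<g/\xi\leq(1-c)/N<g_m^2$. Thus either $g(\bar r)=0$ or $\bar r=\infty$, and \eqref{obs} excludes the latter if $c>0$.
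\end{proof}

\begin{lemma}\label{l2}
The function $V_0$ satisfies $g>0$ for $r>0$. If $E$ has no zero, then $V_0$ is convex on $[0,\infty)$ and $(\xi,g)$ tends to an equilibrium as $r\to\infty$. If $\mu\geq\mu_c$, this case occurs and the limit is $P_*$.
\end{lemma}

\begin{proof}
At a zero of $g$ we have $g'=1/V>0$, hence $g>0$. Assume $E>0$. The function $F=rg'=\xi h-(N-1)g$ is positive for small $r$ and satisfies $rF'=\xi Dh+(\xi h'-N+1)F$. At a zero of $F$ we have $h>0$, hence $F'>0$. Therefore $F>0$. So $\xi$ and $g$ both increase, with $\xi g<1$, and they converge to an equilibrium. The last assertion follows from Lemma \ref{l1}.
\end{proof}

\begin{lemma}\label{l3}
Let $\mu<\mu_c$, and let $r_0\geq0$ be such that $V_0-rV_0'>0$ on $[0,r_0]$. Let $V$ be the $C^1$ function which equals $V_0$ on $[0,r_0]$ and solves \eqref{ode} for $r>r_0$. If $c>0$ is small, then $E$ has a first zero $r_c>r_0$, and $g>0$ on $(0,r_c]$. Moreover $c\max_{[0,r_c]}E\to0$ as $c\to0$.
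\end{lemma}

\begin{proof}
If $E$ has a zero for $c=0$, this zero is simple and the lemma follows by continuous dependence. Suppose that it has none. As long as $E>0$, the function $\zeta=rE'/E$ satisfies, by \eqref{E},
\begin{equation}\label{ric}
r\zeta'=-\zeta^2-\big(N-2-\xi H'(g)-cr^2\big)\zeta-\xi^2gH'(g).
\end{equation}

Take first $c=0$. By Lemma \ref{l2} the trajectory tends to an equilibrium, at which $b<0$, and \eqref{ric} is asymptotic to $r\zeta'=-\Pi(\zeta)$. Being defined for all $r$, the function $\zeta$ is bounded and converges to a real root of $\Pi$. By convexity $E\leq V\leq C(1+r)$, so this root is at most $1$. But
\[
\Pi(\zeta)=\zeta^2+(N-2)\zeta+|b|(1-\zeta)>0\qquad\text{on }[0,1].
\]
Hence the root is negative. So is the other one, since their product is $|b|$. In particular \eqref{lyap} applies. We reduce $d_0$ so that $g$ and $H'(g)$ are bounded below by a positive constant when $d\leq d_0$, and we fix $r_2>r_0$ with $d(r_2)<d_0/2$ and $\zeta(r_2)<0$.

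For small $c>0$ these two inequalities still hold, $g$ and $E$ are positive on $(0,r_2]$, and $cE(r_2)$ is small. Beyond $r_2$, as long as $E>0$ and $d\leq d_0$, equation \eqref{ric} keeps $\zeta$ negative. Then $0<f=cE\leq cE(r_2)$, and \eqref{lyap} keeps $d<d_0$. If $E$ had no zero, \eqref{ric} would give $r\zeta'\leq-\zeta^2-c_1$ for large $r$, with $c_1>0$. Then $\zeta$ would tend to $-\infty$ at a finite point, a contradiction. Finally the maximum of $E$ on $[0,r_c]$ is attained in $[0,r_2]$, so it stays bounded as $c\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Suppose that $(T-t_n)^{\alpha/2}u(0,t_n)\leq M$ along a sequence $t_n\to T$. With $\ell_n=\sqrt{T-t_n}$ we set
\[
u_n(x,t)=\ell_n^\alpha u(\ell_nx,t_n+\ell_n^2t),\qquad0\leq t<1.
\]
These functions solve \eqref{eq} and blow up at $t=1$. Since $\partial_tu_n(0,t)\leq u_n(0,t)^p$, there exists $\tau\in(0,1)$ such that $u_n\leq2M$ for $t\leq\tau$.

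By Theorem \ref{t1} and interior estimates, a subsequence converges locally uniformly in $(\R^N\setminus\{0\})\times(0,1]$ to a solution $\bar u\leq U_*$ of \eqref{eq}. For $t\leq\tau$ the inequality is strict near $x=0$. By the strong maximum principle it is strict everywhere.

By Lemma \ref{l2}, the functions $U_\ell=(\ell V_0(r/\ell)/\sqrt\alpha)^{-\alpha}$ are bounded decreasing solutions of \eqref{stat}. They tend to $U_*$ as $\ell\to0$, locally uniformly for $r>0$. Fix $r_2<1$ with $U_*(r_2)>2M$. For small $\ell$ we have
\[
U_\ell>2M\ \text{ on }[0,r_2],\qquad U_\ell>\bar u\ \text{ on }\big([r_2,1]\times\{\tau\}\big)\cup\big(\{1\}\times[\tau,1]\big).
\]
For large $n$ it follows that $u_n\leq U_\ell$ on the parabolic boundary of $B_1\times(\tau,1)$, hence inside. Then $u_n$ does not blow up, a contradiction.\qed

\subsection{Proof of Theorem \ref{t3}}
Differentiating \eqref{veq} in time, we see that $\cL f=0$, where
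\[
\cL=\partial_t-\Delta+\frac{H'(g)}v\,\partial_r-\frac{gH'(g)}{v^2}=P+\frac{2g}v\,\partial_r-\frac{gH'(g)}{v^2}.
\]
The coefficients of $\cL$ are bounded away from $t=T$, so the comparison principle applies. By \eqref{P}, for any real $s$,
\begin{equation}\label{Qs}
\cL v^s=v^{s-2}Q_s(g),\qquad Q_s(g)=-(1-s)gH'(g)-sh(g)+s(1-s)g^2,
\end{equation}
and $Q_s(g_*)=-g_*^2\Pi(s)$. We work in the cylinder $Q$ of \eqref{bdry}, which we shrink when needed.

\smallskip\noindent\emph{Step 1: an upper bound of the gradient.} Fix $g_3\in(g_*,g_m)$, and $g_1<g_*$ with $g_1g_3>g_*^2$. By Proposition \ref{p1} we may assume $\xi\leq1/g_1$ in $Q$. Since $h(g_3)<h(g_*)=(N-1)g_*^2$ and $f>0$, system \eqref{sys} gives $g_r<0$ wherever $g=g_3$. As $g(0,t)=0$, we obtain in $Q$
\begin{equation}\label{box}
\epsilon^2\xi\leq g<g_3,\qquad\max\{\lambda,g_1r\}\leq v\leq\lambda+g_3r.
\end{equation}

\noindent\emph{Step 2: the time derivative is negligible.} By \eqref{box}, $v^2\cL1=-gH'(g)\geq c_1\xi^q$ for some $c_1>0$. By \eqref{P},
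\[
v^2\cL\xi^2=2\xi^2h-2(N-1)-2D^2+2\xi H'D+4g\xi D-gH'\xi^2=-2N+O(\xi).
\]
Hence, for small $\eta>0$, the function $\phi=1-\eta\xi^2$ satisfies
\begin{equation}\label{phi}
\tfrac12\leq\phi\leq1,\qquad v^2\cL\phi\geq\eta N\qquad\text{in }Q.
\end{equation}
For $\kappa\in(0,1)$ we have
\[
v^{2-\kappa}\cL(v^\kappa\phi)=v^2\cL\phi+(Q_\kappa-Q_0)\phi+4\kappa\eta g\xi D\geq\eta N-C\kappa.
\]
We fix $\kappa$ so that this is positive. Then \eqref{bdry} and the comparison principle yield
\begin{equation}\label{small}
0<f\leq Cv^\kappa\qquad\text{in }Q.
\end{equation}

\noindent\emph{Step 3: convergence to the equilibrium.} By \eqref{box} and \eqref{small}, system \eqref{sys} is an exponentially small perturbation of the autonomous one. Continuous dependence in \eqref{veq}, at fixed time, shows that $v(\lambda\,\cdot,t)/\lambda\to V_0$ in $C^1_{loc}([0,\infty))$ as $t\to T$.

Let $d$ be the distance to $P_*$. By Lemma \ref{l2} there exists $K_0\geq1$ such that $d\leq d_0/2$ at $r=K_0\lambda$, for $t$ close to $T$. If $\rho$ is small, we can integrate \eqref{lyap} from that point, and we get
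\begin{equation}\label{close}
d\leq C\Big(\frac\lambda r+r^\kappa\Big)\qquad\text{for }K_0\lambda\leq r\leq\rho.
\end{equation}
Letting $t\to T$ we obtain $\xi(r,T)\to1/g_*$ as $r\to0$, which is the assertion on the final profile. Moreover, by \eqref{box} and \eqref{close},
\begin{equation}\label{gclose}
|g-g_*|\leq C\Big(\frac\lambda v+v^\kappa\Big)\qquad\text{in }Q.
\end{equation}

\noindent\emph{Step 4: sharp estimates of $f$.} Fix $\delta\in(0,\kappa)$, so that $\Pi(\sigma+\delta)>0=\Pi(\sigma)$. We define
\[
\Theta_\pm=A_\pm(t)v^\sigma\mp v^{\sigma+\delta}\pm K\lambda^\sigma\phi,\qquad A_\pm=1\mp K'\lambda^{\frac{\kappa\sigma}2},
\]
where $K$ and then $K'$ will be chosen large. We shall then shrink $Q$ so that $\frac12\leq A_\pm\leq2$ and $v$ is small, which is possible by \eqref{box}.

Recall that $\lambda'<0$. Since $\lambda\leq v$ and $\sigma<1$, we have $v^\sigma(\lambda/v)\leq\lambda^\sigma$. Thus \eqref{Qs}, \eqref{phi} and \eqref{gclose} give
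\[
\pm v^2\cL\Theta_\pm\geq|A_\pm'|v^{\sigma+2}+\big(g_*^2\Pi(\sigma+\delta)v^{\sigma+\delta}-Cv^{\sigma+\kappa}\big)+(K\eta N-C)\lambda^\sigma-K\sigma\lambda^\sigma v^2\frac{|\lambda'|}\lambda,
\]
where $C$ does not depend on $K$ and $K'$. The bracket is positive for small $v$. We fix $K$ with $K\eta N\geq2C$.

Where $\sigma v^2|\lambda'|/\lambda\leq\eta N/2$, the last term is absorbed by the previous one. At the other points we use $\lambda|\lambda'|=f(0,t)\leq C\lambda^\kappa$, which gives $(\lambda/v)^2\leq C\lambda^\kappa$. There the last term is at most
\[
CK\,v^{\sigma+2}\lambda^{\frac{\kappa\sigma}2-1}|\lambda'|
\]
in absolute value, and the first term absorbs it if $K'$ is large.

Hence $\pm\cL\Theta_\pm\geq0$ in $Q$. Also $\Theta_+\geq v^\sigma/4$ and $\Theta_-\leq3v^\sigma$. By \eqref{bdry} and comparison, $c_2\Theta_-\leq f\leq C\Theta_+$ in $Q$ for some $c_2>0$. Therefore
\begin{equation}\label{sharp}
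c_2\big(\tfrac12v^\sigma-K\lambda^\sigma\big)\leq f\leq Cv^\sigma\qquad\text{in }Q.
\end{equation}

\noindent\emph{Step 5: the rate.} At $r=0$, \eqref{sharp} gives $\lambda|\lambda'|\leq C\lambda^\sigma$. Integrating up to $T$ we get $\lambda^{2-\sigma}\leq C(T-t)$.

Conversely, fix $t$ close to $T$ and put $r=(4K)^{1/\sigma}\lambda(t)/g_1$. For $t\leq t'<T$, \eqref{box} gives $v(r,t')^\sigma\geq4K\lambda(t')^\sigma$. Hence $-vv_t\geq c_2v^\sigma/4$ at $(r,t')$. By integration in $t'$ we find $v(r,t)^{2-\sigma}\geq c_3(T-t)$ with $c_3>0$, while $v(r,t)\leq C\lambda(t)$ by \eqref{box}.

So $\lambda^{2-\sigma}$ is comparable to $T-t$. Since $\|u(t)\|_\infty=(\lambda/\sqrt\alpha)^{-\alpha}$, this is \eqref{rate}.\qed

\subsection{Proof of Theorem \ref{t4}}
\emph{Step 1: the barrier.} Let $Q$ be as in \eqref{bdry}, with $f\geq f_1>0$ on its parabolic boundary. We apply Lemma \ref{l3} with a small $r_0>0$, and we fix $c$ such that $cE<f_1$ on $[0,r_c]$. Since $r/V$ increases on $[0,r_c]$, the trajectory of $V$ is a graph
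\[
g=\cG(\xi),\qquad0\leq\xi\leq\xi_c,\qquad\text{with }\ \xi_c\cG(\xi_c)=1.
\]
Put $\xi_0=r_0/V(r_0)$. The graph solves \eqref{sys} with $f$ replaced by a function $\tilde f(\xi)$, where $\tilde f=0$ on $[0,\xi_0]$ and $\tilde f=cE\in(0,f_1)$ on $(\xi_0,\xi_c)$.

For $t_1\leq t<T$, let $\rho(t)$ be the supremum of the $r\leq\rho$ such that $\xi(\cdot,t)<\xi_c$ on $[0,r]$. We claim that
\begin{equation}\label{J}
J:=\cG(\xi)-g>0\qquad\text{for }0<r\leq\rho(t).
\end{equation}

\noindent\emph{Step 2: location of a first zero.} Fix $t$. As $r\to0$, $J/\xi\to f(0,t)/N>0$. Suppose that $J(\cdot,t)$ has a first zero $\bar r\in(0,\rho(t)]$. We show that
\begin{equation}\label{loc}
\xi_0<\xi<\xi_c\quad\text{and}\quad f<f_1\qquad\text{at }(\bar r,t).
\end{equation}
If $\xi(\bar r,t)<\xi_c$, then by \eqref{sys} the left derivative of $J$ satisfies $0\geq\bar rJ_r=\xi(f-\tilde f)$. Hence $0<f\leq\tilde f$, and \eqref{loc} follows.

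Suppose now that $\xi(\bar r,t)=\xi_c$. For $0<r\leq\bar r$ we can write $v(r,t)=\ell V(r/\ell)$ with a unique $\ell=\ell(r)\geq r/r_c$. Indeed the $\ell$-derivative of the right-hand side is $(E/V)(r/\ell)$, which is positive for $\ell>r/r_c$. The function $\ell(r)$ is continuous, and $\ell'=-JV/E<0$ on $(0,\bar r)$. With $\bar\ell=\ell(\bar r)=\bar r/r_c$ we deduce
\[
v(r,t)\geq\bar\ell\,V(r/\bar\ell)\qquad\text{for }r\leq\bar r.
\]
At $\bar r$ the two sides have the same value and the same slope, so their second derivatives are ordered in the same way. By \eqref{veq} and \eqref{ode} this means $f(\bar r,t)\leq cE(r_c)=0$, which is false. This proves \eqref{loc}.

\smallskip\noindent\emph{Step 3: proof of \eqref{J}.} By \eqref{loc}, inequality \eqref{J} holds at $t=t_1$.

The set of times at which it holds is open. Indeed, suppose that it holds at $t_2$. If $\xi(\rho(t_2),t_2)=\xi_c$, then $\xi_r>0$ at this point, because $g<1/\xi_c$. In all cases we thus have $\limsup_{t\to t_2}\rho(t)\leq\rho(t_2)$. By \eqref{loc}, first zeros at nearby times stay away from $r=0$. They would therefore accumulate at a zero of $J(\cdot,t_2)$ in $(0,\rho(t_2)]$.

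If \eqref{J} fails, there is then a first time $\bar t>t_1$ at which it does, and a first zero $\bar r$ at that time. By \eqref{loc} we have $\bar r<\rho$ and $\xi_0<\xi(\bar r,\bar t)<\xi_c$. Hence $J$ is defined near $(\bar r,\bar t)$, and positive there for $t<\bar t$.

On $(\xi_0,\xi_c)$ the graph of $\cG$ is described by a self-similar solution of \eqref{veq}, for which $J\equiv0$. So \eqref{N} gives $\cN(\xi,\cG(\xi))=0$ on this interval. As $\cN$ is locally Lipschitz in $g>0$, we obtain $|PJ|\leq C|J|$ near $(\bar r,\bar t)$. This contradicts the strong maximum principle.

\smallskip\noindent\emph{Step 4: conclusion.} We use a rescaling argument in the spirit of \cite{W}. Suppose that $f(0,t_n)\to0$ for some $t_n\to T$, and put $\lambda_n=\lambda(t_n)$. By \eqref{M}, the functions $\lambda_n^\alpha u(\lambda_nx,t_n+\lambda_n^2t)$ are bounded for $t\leq0$, on cylinders which exhaust $\R^N\times(-\infty,0]$. A subsequence converges in $C^{2,1}_{loc}$ to a solution $\bar u$ with $\bar u_t\geq0$ and $\bar u_t(0,0)=0$. By the strong maximum principle $\bar u$ is stationary. Thus $v(\lambda_n\,\cdot,t_n)/\lambda_n\to V_0$ in $C^1$ on an interval containing $[0,r_0]$ in its interior.

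By \eqref{J}, the trajectory of $V_0$ then satisfies $g\leq\cG(\xi)$ for $\xi$ slightly larger than $\xi_0$. This is impossible: it meets the graph at $\xi_0$, and leaves it with a larger slope because $\tilde f(\xi_0^+)>0$.

Therefore $-\lambda\lambda'=f(0,t)\geq c_1>0$ near $T$. Hence $\lambda^2\geq2c_1(T-t)$, which is the type I estimate.\qed

\section{Existence of solutions}
\subsection{Proof of Theorem \ref{t5}}
The positive solutions of \eqref{prof} correspond to the functions $V_c$, $c>0$, through
\[
\Psi(r)=\Big(\sqrt{2c/\alpha}\;V_c\big(r/\sqrt{2c}\big)\Big)^{-\alpha}.
\]
If $c=1$, then $\Psi$ is constant. If $c>1$, it increases near $0$. Let $0<c<1$. A zero of $g$ at a point $r>0$ is simple. Otherwise $cV_c^2=1$ at this point, and $V_c$ would be constant by uniqueness.

\subsubsection{Proof of assertion 1}
Let $\mathcal A$ be the set of $c\in(0,1)$ for which $g$ vanishes at some $r>0$ before $E$ does. Let $\mathcal B$ be the set of $c\in(0,1)$ for which $E$ vanishes before $g$ does. The two functions cannot vanish together, since $E=V^2$ when $g=0$.

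The sets $\mathcal A$ and $\mathcal B$ are disjoint, and they are open because the zeros are simple. By Lemma \ref{l1}, $\mathcal A$ contains all $c$ close to $1$. By Lemma \ref{l3} with $r_0=0$, $\mathcal B$ contains all small $c$. Hence some $c\in(0,1)$ belongs to neither set. For this value $V_c$ is global, and $g$ and $E$ are positive on $(0,\infty)$. This means that $\Psi'<0<\alpha\Psi+r\Psi'$.

It remains to show that the increasing function $\xi$ is bounded. If it were not, then $g<1/\xi\to0$, and \eqref{obs} would give $E'<0$ for large $r$. Then $g/\xi=VV'/r$ would be eventually increasing. Thus $V^2\geq c_1r^2$ for some $c_1>0$, and $\xi$ would be bounded after all. Therefore $r^\alpha\Psi(r)$ has a finite positive limit.\qed

\subsubsection{Proof of assertion 2}
By Lemma \ref{l1}, for every $c\in(0,1)$ the function $g$ has a zero at some $r>0$. This zero is simple, so $\Psi'$ changes sign.\qed

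\subsection{Proof of Theorem \ref{t6}}
\subsubsection{Proof of assertion 1}
The constant $k$ is a subsolution. Comparing the solution $\hat u$ issued from $k$ with its time translates, we get $\hat u_t\geq0$. If $k$ is large, $\hat u$ lies above one of the solutions recalled in item 2 of Section 2. Hence it blows up at a finite time $\hat T$.\qed

\subsubsection{Proof of assertion 2}
Let $\hat u$ be as above, and let $t_n\uparrow\hat T$. Let $\chi$ be smooth and nonincreasing, with $\chi=1$ on $[0,\frac R2]$, $\chi>0$ on $[0,R)$, $\chi(R)=0$ and $\chi'(R)<0$. We denote by $u_n$ the solution with zero boundary value and initial value $\chi\hat u(\cdot,t_n)$, and by $T_n\leq\infty$ its existence time.

By Proposition \ref{p1} applied to $\hat u$, these initial values satisfy $g\geq c\min\{\xi,1\}$ with $c>0$ independent of $n$. The same proposition, applied to $u_n$ with $t_1=0$, gives $u_n\leq C|x|^{-\alpha}$ in $B_R\times[0,T_n)$, uniformly in $n$. The initial values are also bounded in $C^{2+\gamma}$ near the sphere $|x|=\frac R4$. By the Schauder estimates up to the initial time,
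\[
\big|\partial_tu_n(\tfrac R4,t)-\hat u_t(\tfrac R4,t_n)\big|\leq Ct^{\gamma/2}\qquad\text{for }0\leq t<\min\{1,T_n\}.
\]

The number $a=\hat u_t(\frac R4,\hat T)$ is positive by the strong maximum principle. Hence there exists $\tau>0$ such that, for large $n$,
\[
\partial_tu_n(\tfrac R4,t)\geq\tfrac34a\qquad\text{for }0\leq t<\min\{\tau,T_n\}.
\]
Since $\partial_tu_n\geq0$ in $B_{R/4}$ at $t=0$, it follows that $\partial_tu_n\geq0$ in $B_{R/4}$ on this whole time interval.

Finally, $\hat u(x,t_n+\frac t2)$ is a subsolution of \eqref{eq}, because $\hat u_t\geq0$. It coincides with $u_n$ in $B_{R/4}$ at $t=0$. For large $n$ its time derivative on $|x|=\frac R4$ is at most $\frac34a$. Thus it stays below $u_n$ in $B_{R/4}$ for $t<\min\{\tau,T_n,2(\hat T-t_n)\}$. If $n$ is large we conclude that $T_n\leq2(\hat T-t_n)<\tau$. So $u_n$ blows up and satisfies \eqref{M}.\qed

\end{document}
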